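# A short proof of Boedihardjo's theorem on Calkin representations for $L^p$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Boedihardjo determined the weak operator closure of the range of the Calkin representation for $L^p$, $p\ne2$, associated with a selective ultrafilter. We give a short elementary proof. For $p>2$ it yields more: approximation can be replaced by exact interpolation on finite-dimensional subspaces. An estimate from the proof also shows that the analogue of Kaplansky's density theorem fails, which answers a question of Boedihardjo for every $p\neq 2$.

## 1. Introduction

Scalars are real or complex, and $L^s=L^s([0,1],\mu)$, where $\mu$ is Lebesgue measure and $1<s<\infty$. The exponent conjugate to $s$ is $s'$.

Fix a nonprincipal ultrafilter $\mathcal U$ on $\mathbb N$ which is *selective*. This means:

1. for any $A_1,A_2,\ldots\in\mathcal U$ there is $B\in\mathcal U$ such that every $B\setminus A_m$ is finite;
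2. for any partition of $\mathbb N$ into finite sets, some member of $\mathcal U$ meets each piece at most once.

The ultrapower $(L^s)^{\mathcal U}$ consists of the bounded sequences $x=(x_n)$ in $L^s$, with norm $\|x\|_s=\lim_{\mathcal U}\|x_n\|_s$, modulo sequences of norm zero. We identify $L^s$ with the constant sequences. Put
$$E_s=\widehat{L^s}=\{x\in (L^s)^{\mathcal U}: x_n\to0\text{ weakly along }\mathcal U\}.$$
Each $T\in B(L^s)$ acts on $E_s$ by $\widehat Tx=(Tx_n)$. Compact operators act as zero, and the resulting representation of $B(L^s)/K(L^s)$ is the *Calkin representation*. Its range is
$$\mathcal A_s=\{\widehat T:T\in B(L^s)\}.$$

We write $\langle f,g\rangle=\int fg\,d\mu$ for functions and $\langle x,\phi\rangle=\lim_{\mathcal U}\langle x_n,\phi_n\rangle$ for sequences. It is standard that this pairing identifies the dual of $(L^s)^{\mathcal U}$ with $(L^{s'})^{\mathcal U}$ [6, §7]. We have $(L^s)^{\mathcal U}=L^s\oplus E_s$, and constant sequences annihilate weakly null ones. Hence $E_s^*=E_{s'}$, with equivalent norms, and $(\widehat T)^*=\widehat{T^*}$.

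**From now on, $2<p<\infty$ and $q=p'$.** The inclusion $L^p\subset L^2$ induces a contraction $J:E_p\to E_2$. Define the closed subspaces
$$\mathcal M_p=\ker J=\{x\in E_p:\|x\|_2=0\},\qquad \mathcal M_q=\mathcal M_p^\perp\subset E_q .$$
The sequence $(n^{1/p}1_{[0,1/n]})$ is a unit vector of $\mathcal M_p$, and the Rademacher sequence belongs to $E_p\setminus\mathcal M_p$. So $\mathcal M_p$ is nonzero and proper. By Hahn–Banach, so is $\mathcal M_q$.

**Theorem A** (Boedihardjo [1, Theorem 1.1]). *For $1<s<\infty$, $s\ne2$,*
$$\overline{\mathcal A_s}^{\,\mathrm{WOT}}=\{S\in B(E_s):S\mathcal M_s\subset\mathcal M_s\}.$$

### Previous work

For Hilbert space, Reid [7] proved that the Calkin representation is irreducible exactly when the ultrafilter is selective. The only proof of Theorem A known to me is the original one [1, §§2–6]. It has twenty-two lemmas, three of which quote the Kadec–Pełczyński dichotomy, the unconditionality of the Haar basis, and the type 2 inequality. It constructs a projection onto $\mathcal M_p$ as a limit of nonlinear truncations, proves that this limit is linear, and computes its adjoint. It also selects disjointly supported representatives and Haar block representatives along $\mathcal U$.

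### What is new

The proof below needs none of these three theorems or these constructions. It consists of four short lemmas. Beyond basic functional analysis, it quotes only the ultrapower duality above, which [1] also uses. It gives the following stronger statement.

**Theorem B.** *Let $F\subset E_p$ be a finite-dimensional subspace and let $S:F\to E_p$ be linear. There is $T\in B(L^p)$ with $\widehat T|_F=S$ if and only if $S(F\cap\mathcal M_p)\subset\mathcal M_p$.*

There are two simplifications.

* All the geometry of $L^s$ that we need is an elementary estimate of $\|f+x\|_s$ for $f$ constant and $x$ weakly null. It gives both the invariance of $\mathcal M_p$ and the boundedness of every operator we construct.
* We treat $\mathcal M_p$ as a kernel, and never as the range of a projection. A functional on $F$ that vanishes on $F\cap\ker J$ factors through $J$. It is therefore automatically represented by an $L^2$-bounded sequence, and no truncation is needed.

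Section 4, which is not needed for Theorems A and B, answers [1, Problem 2] in the negative for all exponents other than 2.

### Sources of the ideas

From [1, Lemmas 5.4 and 6.4–6.6] I keep the idea of imitating rank-one operators by diagonal sums that factor through $\ell_2$ or $\ell_p$. Lemma 4 is a version of this idea. Lemma 1(a) is a form of the classical uniform smoothness of $L^s$, and Lemma 1(b) is a case of the Brezis–Lieb lemma [2]. Lemma 2 adapts Delpech's proof of Pitt's theorem [4]. Lemma 3 is the familiar passage from asymptotic smoothness to upper estimates (see, for example, [3]), carried out inside $\mathcal U$. All four lemmas are proved in full.

## 2. Four lemmas

Selectivity enters only through its standard diagonal form (see [5, Theorem 1.3]):

> **(D)** Given $A_1,A_2,\ldots\in\mathcal U$, there is $A\in\mathcal U$ such that $n\in A_m$ whenever $m<n$ both belong to $A$.

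To prove (D), take $B$ as in condition 1. Choose $0=k_0<k_1<\cdots$ with $B\setminus A_m\subset[1,k_{j+1}]$ for all $m\le k_j$. By condition 2, shrink $B$ to a set $A\in\mathcal U$ that meets each interval $(k_{j-1},k_j]$ at most once. Since $\mathcal U$ is an ultrafilter, we may arrange that all the intervals met have indices of the same parity. If $m<n$ belong to $A$ and $m\in(k_{j-1},k_j]$, then $n>k_{j+1}$, so $n\in A_m$.

We also note that, by weak lower semicontinuity of the norm,
$$\|f+x\|_s\ge\|f\|_s\qquad(f\in L^s,\ x\in E_s).\tag{1}$$

**Lemma 1.**

(a) *Let $1<s<\infty$ and $r=\min(s,2)$. There is a constant $C$ such that*
$$\|f+x\|_s^r\le\|f\|_s^r+C\|x\|_s^r\qquad(f\in L^s,\ x\in E_s).$$

(b) *If $f\in L^p$ and $x\in\mathcal M_p$, then $\|f+x\|_p^p=\|f\|_p^p+\|x\|_p^p$.*

*Proof.* (a) For scalars $a,b$ put
$$h(a,b)=\Big(\frac{|a+b|^s+|a-b|^s}{2}\Big)^{r/s}.$$
The function $h(1,b)$ is even and smooth for $|b|<1$, so it is $1+O(|b|^2)$ for $|b|\le\frac12$. For $|b|\ge\frac12$ it is at most $(3|b|)^r$. Since $r\le2$, homogeneity gives a constant $c$ with $h(a,b)\le|a|^r+c|b|^r$ for all $a,b$. By concavity of $t^{r/s}$ and the triangle inequality in $L^{s/r}$,
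$$\tfrac12\big(\|f+x_n\|_s^r+\|f-x_n\|_s^r\big)\le\|h(f,x_n)\|_{s/r}\le\|f\|_s^r+c\|x_n\|_s^r .$$
Take the limit along $\mathcal U$ and apply (1) to $-x$. This proves (a) with $C=2c$.

(b) Let $D_n=\{|x_n|^2>\|x_n\|_2\}$. Chebyshev's inequality gives $\mu(D_n)\le\|x_n\|_2$, and $|x_n|\le\|x_n\|_2^{1/2}$ off $D_n$. Thus $\|f1_{D_n}\|_p$ and $\|x_n1_{D_n^c}\|_p$ tend to zero along $\mathcal U$. So $f$ and $x$ are represented by $(f1_{D_n^c})$ and $(x_n1_{D_n})$, whose $n$th terms have disjoint supports. ∎

**Lemma 2.** *For every $T\in B(L^p)$ we have $\widehat T\mathcal M_p\subset\mathcal M_p$.*

*Proof.* Let $c\le\|T\|$ be the norm of $T$ as an operator from $L^p$ to $L^2$. Let $x\in E_p$ and $\|f\|_p=1$. Since $Tx_n\to0$ weakly in $L^2$ along $\mathcal U$, and $\|f+x\|_p\ge1$ by (1),
$$\|Tf\|_2^2+\|\widehat Tx\|_2^2=\lim_{\mathcal U}\|T(f+x_n)\|_2^2\le c^2\|f+x\|_p^2\le c^2\|f+x\|_p^p .$$
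Taking the supremum over $f$ and subtracting $c^2$ gives
$$\|\widehat Tx\|_2^2\le\|T\|^2\Big(\sup_{\|f\|_p=1}\|f+x\|_p^p-1\Big).\tag{2}$$
Now let $x\in\mathcal M_p$ and $t>0$. Applied to $tx$, inequality (2) and Lemma 1(b) give
$$t^2\|\widehat Tx\|_2^2\le t^p\|T\|^2\|x\|_p^p.$$
Divide by $t^2$ and let $t\to0$. Since $p>2$, we get $\|\widehat Tx\|_2=0$. ∎

Say that a bounded sequence $(x_n)$ in $L^s$ is *$r$-dominated* if, for some $A\in\mathcal U$, the assignment $e_n\mapsto x_n$ extends to a bounded operator $\ell_r(A)\to L^s$. Here $(e_n)$ is the unit vector basis. The operator remains bounded when $A$ is shrunk.

**Lemma 3.** *Every representative of an element of $E_s$ is $\min(s,2)$-dominated in $L^s$. Every representative of an element of $\mathcal M_p$ is $p$-dominated in $L^p$.*

*Proof.* Let $(x_n)$ be the representative and $r$ the asserted exponent. In either case Lemma 1 gives a constant $C$ such that
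$$\lim_{\mathcal U}\|f+tx_n\|^r\le\|f\|^r+C|t|^r$$
for all $f$ and all scalars $t$.

The set $K_m=\{\sum_{k\le m}a_kx_k:|a_k|\le1\}$ is compact. On $K_m\times\{|t|\le1\}$, the functions $(f,t)\mapsto\|f+tx_n\|^r$ have a common Lipschitz constant, so they converge uniformly along $\mathcal U$. Hence the set
$$A_m=\{n:\ \|f+tx_n\|^r\le\|f\|^r+C|t|^r+2^{-m}\text{ for all }f\in K_m,\ |t|\le1\}$$
belongs to $\mathcal U$. Let $A=\{n_1<n_2<\cdots\}$ be given by (D).

Suppose $\sum_j|a_j|^r\le1$, and put $f_j=\sum_{i\le j}a_ix_{n_i}$. Then $f_j\in K_{n_j}$ and $n_{j+1}\in A_{n_j}$, so
$$\|f_{j+1}\|^r\le\|f_j\|^r+C|a_{j+1}|^r+2^{-n_j}.$$
Summing gives $\|f_j\|^r\le\|x_{n_1}\|^r+C+1$ for every $j$. ∎

**Lemma 4.** *Let $1<r<\infty$. Suppose that $y\in E_p$ has an $r$-dominated representative $(y_n)$ and that $\phi\in E_q$ has an $r'$-dominated representative $(\phi_n)$. For any $x^1,\dots,x^d\in E_p$ there is $T\in B(L^p)$ such that*
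$$\widehat Tx^i=\langle x^i,\phi\rangle\,y\qquad(1\le i\le d).$$

*Proof.* Fix representatives $(x^i_n)$ and put $c_{kn}=\sum_i|\langle x^i_n,\phi_k\rangle|$. For fixed $k$, both $c_{kn}$ and $c_{nk}$ tend to zero along $\mathcal U$, because $x^i$ and $\phi$ are weakly null. So
$$A_m=\Big\{n:\sum_{k\le m}(c_{kn}+c_{nk})\le2^{-m}\Big\}\in\mathcal U .$$
Take $A\in\mathcal U$ as in (D), and shrink it so that it also witnesses both dominations. Summing the defining inequalities over consecutive elements $m<n$ of $A$ gives
$$\sum_{k,n\in A,\ k\ne n}c_{kn}\le1.$$

Let $Y:\ell_r(A)\to L^p$ and $\Phi:\ell_{r'}(A)\to L^q$ be the bounded operators with $Ye_k=y_k$ and $\Phi e_k=\phi_k$. Then $T=Y\Phi^*\in B(L^p)$ is given by $Tf=\sum_{k\in A}\langle f,\phi_k\rangle y_k$. For each $i$,
$$\sum_{n\in A}\big\|Tx^i_n-\langle x^i_n,\phi_n\rangle y_n\big\|_p\le\sum_{k,n\in A,\ k\ne n}c_{kn}\|y_k\|_p<\infty .$$
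The terms on the left therefore tend to zero along $\mathcal U$, which is the assertion. ∎

## 3. Proofs of the theorems

*Proof of Theorem B.* Necessity is Lemma 2. For sufficiency, extend a basis $x^1,\dots,x^k$ of $F\cap\mathcal M_p$ (possibly empty) to a basis $x^1,\dots,x^d$ of $F$. Let $\lambda_1,\dots,\lambda_d$ be the coordinate functionals, so that
$$S=\sum_{i=1}^d\lambda_i(\cdot)\,Sx^i .$$
Since $\mathcal A_p$ is a linear space, it suffices to show that Lemma 4 applies to each summand.

*Case $i\le k$.* By Hahn–Banach, $\lambda_i=\langle\cdot,\phi\rangle$ on $F$ for some $\phi\in E_q$. By hypothesis $Sx^i\in\mathcal M_p$. By Lemma 3, representatives of $Sx^i$ are $p$-dominated and representatives of $\phi$ are $q$-dominated. Apply Lemma 4 with $r=p$.

*Case $i>k$.* Now $\lambda_i$ vanishes on $F\cap\ker J$, so it induces a functional on the finite-dimensional space $JF\subset E_2$. By Hahn–Banach, there is $\phi=(\phi_n)\in E_2$ with $\lambda_i(x)=\lim_{\mathcal U}\langle x_n,\phi_n\rangle$ for all $x\in F$. By Lemma 3, $(\phi_n)$ is $2$-dominated in $L^2$. The inclusion $L^2\subset L^q$ is bounded, so $(\phi_n)$ also represents an element of $E_q$ and is $2$-dominated in $L^q$. Representatives of $Sx^i\in E_p$ are $2$-dominated, again by Lemma 3. Apply Lemma 4 with $r=2$. ∎

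*Proof of Theorem A.* The set $\{S\in B(E_p):S\mathcal M_p\subset\mathcal M_p\}$ is WOT-closed, because $\mathcal M_p$ is weakly closed. It contains $\mathcal A_p$ by Lemma 2. By Theorem B, each of its members agrees with some member of $\mathcal A_p$ on any prescribed finite set of vectors. It is therefore the WOT closure of $\mathcal A_p$. This proves the theorem for $s=p>2$.

The spaces $E_p$ and $E_q$ are dual to each other. So $S\mapsto S^*$ is a WOT-homeomorphism of $B(E_p)$ onto $B(E_q)$, and it carries $\mathcal A_p$ onto $\mathcal A_q$. Moreover, $S$ leaves $\mathcal M_p$ invariant if and only if $S^*$ leaves $\mathcal M_p^\perp=\mathcal M_q$ invariant. This proves the theorem for $s=q<2$. ∎

## 4. A by-product: Kaplansky density fails

Problem 2 of [1] asks whether every operator in $\overline{\mathcal A_s}^{\,\mathrm{WOT}}$ belongs to the WOT closure of $\{\widehat T:\|T\|\le R\}$ for some finite $R$. We obtain a negative answer by testing (2) on three-valued random variables, of the kind used by Rosenthal [8].

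**Theorem C.** *For $1<s<\infty$, $s\ne2$, there is a rank-one operator in $\overline{\mathcal A_s}^{\,\mathrm{WOT}}$ that does not belong to the WOT closure of $\{\widehat T:\|T\|\le R\}$ for any $R<\infty$.*

*Proof.* By taking adjoints, we may assume $s=p>2$. For $0<\varepsilon<1$, let $z^\varepsilon=(z_n)$ be a sequence of independent random variables on $[0,1]$ taking the values $1,-1,0$ with probabilities $\varepsilon/2,\varepsilon/2,1-\varepsilon$.

Each of the sequences $(z_n)$ and $(|z_n|-\varepsilon)$ is orthogonal and uniformly bounded, so it tends to zero against every function in $L^1$. In particular $z^\varepsilon\in E_p$. If $\|f\|_p=1$, integrating
$$|f+z_n|^p\le|f|^p+2^{p-1}(|f|^p+1)|z_n|$$
and passing to the limit gives $\|f+z^\varepsilon\|_p^p\le1+2^p\varepsilon$.

Put $w^\varepsilon=\varepsilon^{-1/2}z^\varepsilon$. By (2) applied to $z^\varepsilon$, we have $\|\widehat Tw^\varepsilon\|_2\le2^{p/2}\|T\|$. The continuous seminorm $\|\cdot\|_2$ on $E_p$ is weakly lower semicontinuous. Hence every $S$ in the WOT closure of $\{\widehat T:\|T\|\le R\}$ satisfies
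$$\sup_\varepsilon\|Sw^\varepsilon\|_2\le2^{p/2}R.\tag{3}$$

On the other hand, for $u\in\mathcal M_p$, Hölder's inequality gives
$$\varepsilon=\lim_{\mathcal U}\langle z_n-u_n,z_n\rangle\le\|z^\varepsilon-u\|_p\,\varepsilon^{1/q}.$$
Thus $\operatorname{dist}(w^\varepsilon,\mathcal M_p)\ge\varepsilon^{1/p-1/2}$, so the family $(w^\varepsilon)$ is unbounded in $E_p/\mathcal M_p$. By the uniform boundedness principle, there is $\phi\in\mathcal M_p^\perp$ with $\sup_\varepsilon|\langle w^\varepsilon,\phi\rangle|=\infty$.

Take $y\in E_p\setminus\mathcal M_p$ and put $S=\langle\cdot,\phi\rangle y$. This operator vanishes on $\mathcal M_p$, so it belongs to $\overline{\mathcal A_p}^{\,\mathrm{WOT}}$ by Theorem A. It violates (3) for every $R$. ∎
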